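\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{definition}{\underline{Definition}}[section]
\newtheorem{fact}{Fact}
\newtheorem{theorem}{\underline{Theorem}}[section]
\newtheorem{corollary}{\underline{Corollary}}[section]
\newtheorem{proposition}{\underline{Proposition}}[section]
\newtheorem{remark}{\underline{Remark}}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\tr}{\mathtt{tr}}

\begin{document}
\title{Optimal Passive Receivers for Simultaneous Wireless Information and Power Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic question in simultaneous wireless information and power transfer (SWIPT) is how much of a signal's energy can be harvested by a receiver that also decodes it. The standard receiver, power splitting, gives up a power of $\sigma^2(e^R-1)$ to decode $R$ nats per symbol, where $\sigma^2$ is the noise power of its decoding circuit. At capacity it harvests nothing. In this paper, we optimize over all passive linear circuits that may be retuned in response to the receiver's own measurements. First, we show that with $L$ measurement stages the power given up is at least $\sigma^2L(e^{R/L}-1)$, which decreases to $\sigma^2R$ as $L$ grows. Next, we construct a receiver that meets this bound at every rate up to capacity. This determines the rate-energy region for one decoding receiver, with a linear or nonlinear rectifier, and answers for this class of circuits a question of Zhang and Ho on the gap to the ideal receiver. In the multiuser multiple-input single-output (MISO) broadcast channel, the whole capacity region is achieved while each user delivers to its rectifier at least a fraction $1-\ln(1+\mathtt{SNR})/\mathtt{SNR}$ of its received power, where $\mathtt{SNR}$ is its signal-to-noise ratio. Finally, we prove that this fraction is optimal at the sum capacity, for linearly independent channels and transmit power above an explicit threshold.
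\end{abstract}

\section{Introduction}

A radio signal carries both information and energy. Simultaneous wireless information and power transfer (SWIPT) seeks to use the two together, so that a device can be powered by the transmission that it decodes. The difficulty lies at the receiver, because a circuit that measures a signal also absorbs it.

The first studies of SWIPT \cite{Varshney,Grover} assumed an \emph{ideal receiver}, which performs information decoding (ID) and energy harvesting (EH) on the entire signal. In \cite{ZhangHo}, Zhang and Ho treated its performance as an outer bound and proposed time switching and power splitting as realizable alternatives. These generally fall short of the bound, and reducing or closing the gap was left open, even for a single-antenna link. The authors of \cite{Zhou} studied time-varying splitting ratios and an integrated receiver that decodes after rectification. Power splitting was adapted to fading in \cite{LiuDPS} and to multiuser beamforming in \cite{Shi}, and it remains in use in recent designs such as \cite{Huang}. In \cite{Choi}, an unmodulated power carrier is separated from a weak information signal in frequency. For nonlinear rectifiers, the best input is in general no longer Gaussian \cite{Clerckx,Morsi}.

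The lack of a circuit that does both jobs led Xu, Liu, and Zhang \cite{XLZ} to a multiple-input single-output (MISO) broadcast system in which each receiver either decodes or harvests. They found the optimal linear beamformers, and the capacity region of that system was obtained in \cite{Luo}. In this paper, we let every receiver do both, and we make the receiver circuit part of the optimization. We keep the usual components: lossless passive elements, a rectifier, and a noisy converter that absorbs its input. The passive elements may be connected in any way, may store the signal, and may be retuned using earlier converter outputs.

First, we determine the least power that must be absorbed in order to decode. For a rate of $R$ nats per symbol, converter noise power $\sigma^2$, and $L$ measurement stages, it equals $\sigma^2D_L(R)$, where
\begin{equation}\label{eq:D}
D_L(R)=L\big(e^{R/L}-1\big),\qquad D_\infty(R)=R.
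\end{equation}
Power splitting corresponds to $L=1$. Thus the exponential cost of decoding found in earlier work is avoidable, whereas a linear cost is not. For a link with received power $p$ and harvesting efficiency $\zeta$, the achievable pairs of rate and harvested power are exactly those with
\begin{equation}\label{eq:siso}
R\le\ln(1+p/\sigma^2),\qquad Q\le\zeta(p-\sigma^2R).
\end{equation}
The optimal circuit, which we call the \emph{successive nulling} (SN) receiver, processes samples as they arrive and does not use the codebook.

Next, we treat the $K$-user MISO broadcast channel with possibly nonlinear rectifiers. SN receivers achieve every rate tuple that ideal receivers achieve, and they give up a power that is only logarithmic in the signal-to-noise ratio (SNR). With several decoding users, our inner and outer bounds differ in general by part of this logarithmic term. At the sum capacity we close the difference with a stronger converse.

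Several ingredients have precedents. The bound of $\sigma^2$ per nat is the classical minimum energy on a Gaussian channel \cite{Verdu}. Approaching it by repeatedly sending an estimation error is the idea of the feedback schemes of Elias \cite{Elias} and of Schalkwijk and Kailath \cite{SK}, and the limit $L\to\infty$ is an instance of the relation between mutual information and estimation error \cite{Duncan,GSV}. Nulling an incoming field by feedback appears in Dolinar's optical receiver \cite{Dolinar}, and filter-driven extraction of thermal energy in \cite{Sandberg}. In the communication schemes just named, a powered device subtracts the estimate. We replace the subtraction by a passive projection, which captures the removed energy, and show that this costs no rate. To our knowledge, neither this receiver nor the resulting regions have appeared before.

Section~\ref{sec:model} defines the system and the receiver class. Section~\ref{sec:outer} derives the outer bound, and Section~\ref{sec:sn} presents the SN receiver and the main theorems. Numerical examples follow in Section~\ref{sec:num} and conclusions in Section~\ref{sec:con}.

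\emph{Notations:} Vectors and matrices are in boldface. The superscripts $T$ and $H$ denote the transpose and the conjugate transpose, and $\succeq$ is the positive semidefinite order. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\CN(\bm m,\bm\Sigma)$ for the circularly symmetric complex Gaussian law. Mutual information $I(\cdot\,;\cdot)$ and relative entropy $\mathtt{KL}(\cdot\|\cdot)$ are in nats.

\section{System Model and Problem Formulation}\label{sec:model}

An access point with $M$ antennas sends independent uniform messages to $K$ single-antenna receivers over fixed, known channels $\bm h_k\in\mathbb C^{1\times M}$. A codeword is a matrix $\bm X\in\mathbb C^{M\times n}$. The average covariance $\bm S_n=\E(\bm X\bm X^H)/n$ must satisfy $\limsup_n\tr(\bm S_n)\le P$. The signal arriving at receiver $k$ is $\bm a_k=(\bm h_k\bm X)^T$. For $\bm S\succeq\bm 0$, define
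\[
p_k(\bm S)=\bm h_k\bm S\bm h_k^H,\qquad c_k(\bm S)=\ln\big(1+p_k(\bm S)/\sigma_k^2\big).
\]

Information is extracted by a \emph{converter}, by which we mean the whole active chain from radio frequency to digital samples. It absorbs each input sample and reports it with independent $\CN(0,\sigma_k^2)$ noise added. A \emph{conventional} ID receiver sends all of $\bm a_k$ to the converter and observes $\bm a_k+\bm z_k$. Antenna noise is treated in Remark~\ref{rem:antenna}. We drop the index $k$ when only one receiver is involved.

\begin{definition}\label{def:rx}
An \emph{$L$-stage passive receiver} with input $\bm a\in\mathbb C^n$ observes $O=(\bm o_1,\dots,\bm o_L)$, where
\[
\bm o_l=\bm C_l\bm a+\bm z_l,\qquad \bm z_l\sim\CN(\bm0,\sigma^2\bm I),
\]
and the matrix $\bm C_l$ is a measurable function of $\bm o_1,\dots,\bm o_{l-1}$. It decodes from $O$ and feeds $\bm e=\bm F\bm a\in\mathbb C^n$ to its rectifier, where $\bm F$ is a function of $O$. For every value of $O$,
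\begin{equation}\label{eq:passive}
\bm F^H\bm F+\sum_{l=1}^L\bm C_l^H\bm C_l\preceq\bm I.
\end{equation}
Private randomness may be used and is counted as part of $O$.
\end{definition}

Condition \eqref{eq:passive} says that, whatever its settings, the circuit cannot put out more energy than it takes in. It holds for every network of splitters, couplers, phase shifters, switches, and delay lines. Time switching, power splitting, and fixed filtering all have $L=1$. For example, power splitting is $\bm C_1=\sqrt\rho\,\bm I$ and $\bm F=\sqrt{1-\rho}\,\bm I$. We call
\[
\Delta=\frac1n\sum_{l=1}^L\E\|\bm C_l\bm a\|^2
\]
the \emph{absorbed power}. As in \cite{ZhangHo,XLZ}, the supply power of the electronics is not counted.

The harvested power is $\frac1n\sum_i\E\,\phi(|e_i|^2)$, where the rectifier characteristic $\phi$ is continuous and $0\le\phi(u)\le u$. The linear model is $\phi(u)=\zeta u$. We write $\bar\phi$ for the least concave majorant of $\phi$ on $[0,\infty)$. It is continuous and nondecreasing, with $\bar\phi(0)=0$.

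A pair $(\bm R,\bm Q)$ of nonnegative $K$-tuples is \emph{achievable} if some sequence of codes and receivers has vanishing error probability and, in the limit, rates at least $R_k$ and harvested powers at least $Q_k$. Let $\mathcal R_L$ be the set of pairs achievable with $L$-stage receivers. In $\mathcal R_\infty$, the number of stages may grow arbitrarily with $n$. These sets are closed, by a diagonal argument, and our problem is to find them. The EH receivers of \cite{XLZ} are those with $R_k=0$.

We need the capacity region for conventional receivers. Let $\mathcal C(\bm S)$ be the convex hull of the nonnegative tuples satisfying
\[
R_k\le\ln\bigg(1+\frac{p_k(\bm W_k)}{\sigma_k^2+\sum_{j:\,\pi(j)>\pi(k)}p_k(\bm W_j)}\bigg),\quad\forall k,
\]
for some permutation $\pi$ and some $\bm W_k\succeq\bm0$ with $\sum_k\bm W_k\preceq\bm S$.

\begin{fact}[\cite{Costa,Caire,WSS}]\label{fact:dpc}
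With conventional receivers, codes with vanishing error probability and $\bm S_n\to\bm S$ have limiting rates in $\mathcal C(\bm S)$. Conversely, dirty-paper coding achieves every $\bm R\in\mathcal C(\bm S)$, with $\bm X\bm X^H/n$ converging to some $\bm S'\preceq\bm S$ uniformly over the codewords.
\end{fact}

The uniformity is obtained by replacing the vanishing fraction of atypical codewords with a typical one.

\section{Outer Bound via Passivity}\label{sec:outer}

We first show that adaptivity cannot make a passive receiver more informative than a conventional one. Let $\bm B=\bm I-\sum_l\bm C_l^H\bm C_l\succeq\bm0$. Consider a \emph{virtual measurement} $\bm o'=\bm B^{1/2}\bm a+\bm z'$, with fresh noise $\bm z'\sim\CN(\bm0,\sigma^2\bm I)$, and put
\begin{equation}\label{eq:y}
\bm y=\sum_{l=1}^L\bm C_l^H\bm o_l+\bm B^{1/2}\bm o'.
\end{equation}

\begin{proposition}\label{prop:suff}
Given $\bm a$, the vector $\bm y$ has law $\CN(\bm a,\sigma^2\bm I)$. Moreover, the conditional law of $O$ given $(\bm a,\bm y)$ does not depend on $\bm a$.
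\end{proposition}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:suff}.
\end{IEEEproof}

Hence a conventional receiver can simulate any passive one. The next proposition prices the information that a passive receiver does acquire.

\begin{proposition}\label{prop:outer}
For every random $\bm a$ with finite second moment and every $L$-stage passive receiver,
\begin{equation}\label{eq:price}
\Delta\ge\sigma^2D_L\big(I(\bm a;O)/n\big)\ge\sigma^2I(\bm a;O)/n.
\end{equation}
Consequently, if $(\bm R,\bm Q)\in\mathcal R_L$ with $1\le L\le\infty$, then some $\bm S\succeq\bm0$ with $\tr(\bm S)\le P$ satisfies $\bm R\in\mathcal C(\bm S)$ and
\begin{equation}\label{eq:outer}
Q_k\le\bar\phi_k\big(p_k(\bm S)-\sigma_k^2D_L(R_k)\big),\quad\forall k.
\end{equation}
\end{proposition}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:outer}.
\end{IEEEproof}

\begin{remark}
The bound $\Delta\ge\sigma^2I(\bm a;O)/n$ does not need linearity. If the converter inputs are arbitrary functions $\bm f_l$ of $\bm a$ and the earlier outputs, then comparing the law of $O$ with that of pure noise gives $I(\bm a;O)\le\sum_l\E\|\bm f_l\|^2/\sigma^2$. So no energy-conserving circuit that decodes through such a converter can keep more than $p-\sigma^2R$ of a received power $p$.
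\end{remark}

\section{Optimal Receiver Based on Successive Nulling}\label{sec:sn}

\subsection{Receiver Design}

Suppose that a small fraction of $\bm a$ has been measured, with result $\bm o$. At high SNR, most of the remaining energy lies along the single direction $\bm o$ of $\mathbb C^n$. That direction is now known, so a passive circuit can set it aside for the rectifier. The other $n-1$ directions hold little energy but nearly all of the remaining information, and they can be measured cheaply. The SN receiver repeats this step.

Fix a design power $p>0$, and let $\gamma=p/\sigma^2$ and
\begin{equation}\label{eq:t}
t_l=\frac{(1+\gamma)^{l/L}-1}{\gamma},\qquad\rho_l=\frac{t_l-t_{l-1}}{1-t_{l-1}}.
\end{equation}
Then $t_0=0$ and $t_L=\rho_L=1$. The receiver is given in Table~\ref{tab:sn}.

\begin{table}[htp]
\caption{The $L$-Stage Successive Nulling Receiver}\label{tab:sn}
\hrule\vspace{0.15cm}
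\begin{itemize}
\item[a)] Start from $\bm b=\bm a\in\mathbb C^n$, where $n\ge L$.
\item[b)] For $l=1,\dots,L$, with $\bm b$ of length $m=n-l+1$:
\begin{itemize}
\item[1)] Split $\bm b$. Measure $\bm o=\sqrt{\rho_l}\,\bm b+\bm z$ and keep $\bm u=\sqrt{1-\rho_l}\,\bm b$. If $l=L$, go to c).
\item[2)] Let $s_0=\nu_0=0$. For $i=1,\dots,m$, let $\nu_i=(\nu_{i-1}^2+|o_i|^2)^{1/2}$ and apply the unitary coupling
\[
\begin{bmatrix}s_i\\ b'_{i-1}\end{bmatrix}
=\frac1{\nu_i}\begin{bmatrix}\nu_{i-1}&\bar o_i\\-o_i&\nu_{i-1}\end{bmatrix}
\begin{bmatrix}s_{i-1}\\u_i\end{bmatrix}.
\]
\item[3)] Leave $s_m$ in storage cell $l$ and set $\bm b=(b'_1,\dots,b'_{m-1})^T$.
\end{itemize}
\item[c)] Release the $L-1$ storage cells into the rectifier.
\end{itemize}
\vspace{0.1cm}\hrule
\end{table}

Each stage before the last uses a fixed splitter, a tunable two-port coupler, and a cell holding one complex amplitude. This hardware does not grow with $n$. The stages can also run concurrently, since $b'_i$ depends only on the first $i+1$ samples of its stage.

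\begin{proposition}\label{prop:energy}
The SN receiver is an $L$-stage passive receiver with $\mathtt{rank}(\bm B)\le L-1$. Let $c=\ln(1+\gamma)$.
\begin{enumerate}
\item For every $n\ge L$ and every input with $\E\|\bm a\|^2\le np$, it holds that $\Delta\le\sigma^2D_L(c)$.
\item If $\|\bm a\|^2/n\to p$ in probability, then the cell energies divided by $n$ converge in probability to constants whose sum is $p-\sigma^2D_L(c)$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:energy}.
\end{IEEEproof}

By the rank bound and \eqref{eq:y}, the SN receiver lacks only $L-1$ complex numbers per block to form a conventional observation. The decoder can afford to guess them.

\begin{proposition}\label{prop:decode}
Fix $L<\infty$. Consider broadcast codes whose error probability vanishes with conventional receivers, and suppose that $\Pr(\|\bm a_k\|^2>An)\to0$ for some constant $A$ and all $k$. Then there are subcodes, with rates smaller by $\mathcal O((\ln n)/n)$, whose error probability vanishes with $L$-stage SN receivers.
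\end{proposition}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:decode}.
\end{IEEEproof}

\subsection{Achievable Region for Multiple Users}

\begin{theorem}\label{thm:inner}
Let $1\le L\le\infty$, $\bm S\succeq\bm S_I\succeq\bm0$, $\tr(\bm S)\le P$, and $\bm R\in\mathcal C(\bm S_I)$. Then $(\bm R,\bm Q)\in\mathcal R_L$ for
\begin{equation}\label{eq:inner}
Q_k=\bar\phi_k\Big(p_k(\bm S)-\sigma_k^2D_L\big(c_k(\bm S_I)\big)\Big),\quad\forall k.
\end{equation}
The subtracted term may be omitted for any receiver with $R_k=0$ and a linear rectifier.
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:inner}.
\end{IEEEproof}

Here $\bm S-\bm S_I$ is carried by known energy signals, as for the Type~II receivers of \cite{XLZ}. Even ideal receivers are limited to $\bm R\in\mathcal C(\bm S)$ and $Q_k\le\bar\phi_k(p_k(\bm S))$. Taking $\bm S_I=\bm S$, and using $\bar\phi(\theta u)\ge\theta\bar\phi(u)$ for $0\le\theta\le1$, gives the following comparison.

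\begin{corollary}\label{cor:ideal}
Suppose that ideal receivers achieve $(\bm R,\bm Q)$ with covariance $\bm S$, and let $\gamma_k=p_k(\bm S)/\sigma_k^2>0$. Then passive receivers achieve the same rates with harvested powers
\begin{equation}\label{eq:fraction}
\bigg(1-\frac{D_L(\ln(1+\gamma_k))}{\gamma_k}\bigg)Q_k.
\end{equation}
For $L=\infty$, the factor is $1-\ln(1+\gamma_k)/\gamma_k$.
\end{corollary}

The factor depends on the receiver's SNR only, and not on $M$, $K$, or the rectifier.

\subsection{Exact Characterizations}

The bounds \eqref{eq:outer} and \eqref{eq:inner} agree whenever $c_k(\bm S_I)=R_k$. With one decoding receiver this can always be arranged.

\begin{theorem}\label{thm:single}
Suppose that only receiver $1$ has a message, and that the other receivers have linear rectifiers with efficiency $\zeta$. For $1\le L\le\infty$, the pair $(R_1,\bm Q)$ is achievable with $L$ stages if and only if some $\bm S\succeq\bm0$ with $\tr(\bm S)\le P$ satisfies
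\begin{align*}
R_1&\le c_1(\bm S),\\
Q_1&\le\bar\phi_1\big(p_1(\bm S)-\sigma_1^2D_L(R_1)\big),\\
Q_k&\le\zeta p_k(\bm S),\quad k\ge2.
\end{align*}
Suppose instead that receiver $1$ has $N$ antennas, a channel matrix $\bm H_1$, and linear rectifiers, so that $\bm a,\bm e\in\mathbb C^{nN}$ in Definition~\ref{def:rx}. For $L=\infty$, the same statement holds with the first two conditions replaced by
\begin{align*}
R_1&\le\ln\det\big(\bm I+\bm H_1\bm S\bm H_1^H/\sigma_1^2\big),\\
Q_1&\le\zeta\big(\tr(\bm H_1\bm S\bm H_1^H)-\sigma_1^2R_1\big).
\end{align*}
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:single}.
\end{IEEEproof}

The last two conditions are the outer bound of \cite{ZhangHo} with the energy lowered by $\zeta\sigma_1^2R_1$. This is therefore the exact amount of the gap that cannot be removed. The first part also shows that Gaussian codewords and known energy signals are optimal for every $\phi_1$. The need for other inputs in \cite{Clerckx,Morsi} arises when the rectifier is driven directly by the received waveform.

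With several messages, $c_k(\bm S_I)$ generally exceeds $R_k$, because the SN receiver also pays for what it learns about the interference. At the sum capacity, every passive receiver must pay for it. Let $\bm H$ be the matrix with rows $\bm h_k/\sigma_k$, and let $C_{\rm sum}$ be the sum capacity with conventional receivers.

\begin{theorem}\label{thm:sum}
Suppose that $\mathtt{rank}(\bm H)=K$ and $P>K^2/\lambda_{\min}(\bm H\bm H^H)$. Then the covariance $\bm S^\star$ that achieves $C_{\rm sum}$ is unique. Let $\bm R$ be any point of the capacity region with $\sum_kR_k=C_{\rm sum}$. For $1\le L\le\infty$, we have $(\bm R,\bm Q)\in\mathcal R_L$ if and only if
\[
Q_k\le\bar\phi_k\Big(p_k(\bm S^\star)-\sigma_k^2D_L\big(c_k(\bm S^\star)\big)\Big),\quad\forall k.
\]
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:sum}.
\end{IEEEproof}

At these rates, one-stage receivers harvest nothing, whereas SN receivers attain the maximum for all users at once.

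\begin{remark}\label{rem:antenna}
The models of \cite{ZhangHo,Zhou} also add white Gaussian antenna noise of power $\sigma_A^2$ to $\bm a$. Consider a single link with received signal power $p$, a linear rectifier, and $L=\infty$. Proposition~\ref{prop:suff} and \eqref{eq:price} give
\[
R\le\ln\Big(1+\frac{p}{\sigma^2+\sigma_A^2}\Big),\qquad Q\le\zeta(p-\sigma^2R+\sigma_A^2).
\]
Conversely, use information power $(e^R-1)(\sigma^2+\sigma_A^2)$ and send the rest as a known signal, as in Appendix~\ref{app:inner}. By Propositions~\ref{prop:energy} and~\ref{prop:decode}, the rectifier receives
\[
p+\sigma_A^2-\sigma^2R-\sigma^2\ln(1+\sigma_A^2/\sigma^2)\ge p-\sigma^2R.
\]
So the energy bound in \eqref{eq:siso} is still achievable at every rate up to capacity. It is optimal to within $\zeta\sigma_A^2$, the harvested noise power that is customarily neglected.
\end{remark}

\section{Numerical Results}\label{sec:num}

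Table~\ref{tab:num} evaluates the factor in \eqref{eq:fraction}. By Theorem~\ref{thm:single}, it is the largest share of the received power that can reach the rectifier of a link operating at capacity. The last row corresponds to a nearby receiver with the parameters of \cite{XLZ}, namely $0$~dBm of received power and $-50$~dBm of noise. There, two stages deliver $99.37\%$ of the power while decoding $16.6$ bits per symbol. Power splitting that delivers the same power decodes $9.3$ bits.

\begin{table}[htp]
\caption{Share of Power Reaching the Rectifier at Capacity}\label{tab:num}
\centering
\begin{tabular}{c|cccc}
SNR&$L=1$&$L=2$&$L=3$&$L=\infty$\\\hline
10 dB&0&53.7\%&63.3\%&76.0\%\\
30 dB&0&93.9\%&97.3\%&99.3\%\\
50 dB&0&99.37\%&99.86\%&99.99\%
\end{tabular}
\end{table}

Long storage times are not needed for a gain. Suppose that the receiver is restarted every $m\ge L$ symbols and that the input is white Gaussian with power $p$. Given the earlier measurements, the input of each stage is again white Gaussian with zero mean, because the posterior mean is parallel to the direction removed. By \eqref{eq:t}, stage $l$ measures $m-l+1$ samples at an SNR of $e^{c/L}-1$. The mutual information and the absorbed power per symbol are thus $c$ and $\sigma^2D_L(c)$, each multiplied by $1-(L-1)/(2m)$. At $50$~dB with $m=L=2$, this gives $12.5$ bits while delivering $99.5\%$ of the power, against $8.9$ bits for power splitting.

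\section{Conclusion}\label{sec:con}

We have found the least signal power that a passive SWIPT receiver must give up in order to decode. It is $\sigma^2$ per nat at every rate up to capacity, and successive nulling approaches it. The resulting region is exact for one decoding receiver and, under the conditions of Theorem~\ref{thm:sum}, at the sum capacity of the MISO broadcast channel. At other multiuser operating points, the power delivered to rectifier $k$ is determined only to within $\sigma_k^2\ln(1+\gamma_k)$. Closing this gap remains open, as does accounting for insertion loss and for the power needed to control the couplers.

\appendix

\subsection{Proof of Proposition \ref{prop:suff}}\label{app:suff}

Each $\bm C_l$ is determined by earlier observations, and $\bm B$ is determined by $O$. The density of $(O,\bm o')$ is therefore a product of Gaussian densities. Since $\sum_l\bm C_l^H\bm C_l+\bm B=\bm I$, its ratio to the density under the input $\bm0$ is
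\begin{equation}\label{eq:lr}
\exp\big((2\,\mathrm{Re}(\bm a^H\bm y)-\|\bm a\|^2)/\sigma^2\big).
\end{equation}
This depends on the observations only through $\bm y$, which proves the second claim.

Under the input $\bm0$, the mean of \eqref{eq:lr} is one for every $\bm a$. This identifies the moment generating function of $\bm y$ as that of $\CN(\bm0,\sigma^2\bm I)$. Multiplying this law by \eqref{eq:lr} gives $\CN(\bm a,\sigma^2\bm I)$.

\subsection{Proof of Proposition \ref{prop:outer}}\label{app:outer}

Given the earlier observations, $\bm C_l\bm a$ lies in a known subspace of dimension at most $n$. The Gaussian capacity bound and Jensen's inequality give
\[
I(\bm a;\bm o_l\mid\bm o_1,\dots,\bm o_{l-1})\le n\ln\Big(1+\frac{\E\|\bm C_l\bm a\|^2}{n\sigma^2}\Big).
\]
Summing over $l$ and using concavity again yields $I(\bm a;O)\le nL\ln(1+\Delta/(L\sigma^2))$. This proves \eqref{eq:price}, since $D_L(x)\ge x$.

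Now take codes achieving $(\bm R,\bm Q)$, and pass to a subsequence with $\bm S_n\to\bm S$. By Proposition~\ref{prop:suff}, conventional receivers can attain the same error probabilities. Hence $\bm R\in\mathcal C(\bm S)$ by Fact~\ref{fact:dpc}. By \eqref{eq:passive} and Jensen's inequality, receiver $k$ harvests at most
\begin{equation}\label{eq:jensen}
\bar\phi_k\big(\E\|\bm e_k\|^2/n\big)\le\bar\phi_k\big(p_k(\bm S_n)-\Delta_k\big).
\end{equation}
Fano's inequality gives $I(\bm a_k;O_k)\ge nR_k-o(n)$. Combining this with \eqref{eq:price} and \eqref{eq:jensen} proves \eqref{eq:outer}.

\subsection{Proof of Proposition \ref{prop:energy}}\label{app:energy}

In step b-2), all $\nu_i$ with $i\ge1$ are positive almost surely. Also $b'_0=0$ and $\nu_is_i=\sum_{j\le i}\bar o_ju_j$. The map $\bm u\mapsto(s_m,b'_1,\dots,b'_{m-1})$ is thus unitary, with $s_m=\bm o^H\bm u/\|\bm o\|$. So the next stage receives the coordinates of $\bm u$ in an orthonormal basis of $\bm o^\perp$.

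By induction, the input of stage $l$ is $\sqrt{1-t_{l-1}}\,\bm V_l\bm a$, where $\bm V_l$ has $n-l+1$ orthonormal rows and depends only on the earlier stages. The ranges of the projections $\bm V_l^H\bm V_l$ decrease with $l$. With $\epsilon_l=t_l-t_{l-1}$, we have $\bm C_l=\sqrt{\epsilon_l}\,\bm V_l$. All operations are lossless, so \eqref{eq:passive} holds. Since $\sum_l\epsilon_l=1$, the matrix $\bm B$ vanishes on the range of $\bm V_L^H$, which has dimension $n-L+1$. Hence $\mathtt{rank}(\bm B)\le L-1$.

Let $r_l=\|\bm V_l\bm a\|^2$. For $l<L$ and $r_l>0$, split $\bm z_l$ into its coordinate $z_\parallel$ along $\bm V_l\bm a$ and the orthogonal part $\bm z_\perp$. The ratio $r_{l+1}/r_l$ is the squared sine of the angle between $\bm V_l\bm a$ and $\bm o_l$, so
\begin{equation}\label{eq:rec}
r_{l+1}=r_l\,\frac{\|\bm z_\perp\|^2}{\|\bm z_\perp\|^2+|\sqrt{\epsilon_lr_l}+z_\parallel|^2}.
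\end{equation}

For part 1), condition on $\bm a$ and the earlier stages. Let $m=n-l+1$ and $\lambda=\epsilon_lr_l/\sigma^2$. After division by $\sigma^2$, the two terms in the denominator are independent gamma variables of shapes $m-1$ and $1+J$, where $J$ is Poisson with mean $\lambda$. The fraction in \eqref{eq:rec} therefore has mean
\begin{align*}
\E\,\frac{m-1}{m+J}&=(m-1)\int_0^1s^{m-1}e^{-\lambda(1-s)}\,ds\\
&\le\frac{m-1}{m-1+\lambda}\le\frac{n}{n+\lambda},
\end{align*}
where we used $s\le e^{-(1-s)}$. Let $g_\epsilon(x)=x/(1+\epsilon x/\sigma^2)$. This function is concave and increasing, and $g_\epsilon\circ g_t=g_{\epsilon+t}$. Hence $\E\,r_{l+1}/n\le g_{\epsilon_l}(\E\,r_l/n)$, and by induction $\E\,r_l/n\le g_{t_{l-1}}(p)$. By \eqref{eq:t},
\begin{equation}\label{eq:stage}
\epsilon_l\,g_{t_{l-1}}(p)=\sigma^2\Big(\frac{1+t_l\gamma}{1+t_{l-1}\gamma}-1\Big)=\sigma^2(e^{c/L}-1).
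\end{equation}
Summing over $l$ proves part 1).

For part 2), we have $\|\bm z_\perp\|^2/n\to\sigma^2$ and $z_\parallel/\sqrt n\to0$ in probability. So \eqref{eq:rec} gives $r_l/n\to g_{t_{l-1}}(p)$ for every $l$. Cell $l$ holds the energy $(1-t_l)(r_l-r_{l+1})$, and the cells together hold $\|\bm a\|^2-\sum_l\epsilon_lr_l$. The claim follows from \eqref{eq:stage}.

\subsection{Proof of Proposition \ref{prop:decode}}\label{app:decode}

Fix a receiver. Since $\mathtt{rank}(\bm B)\le L-1$, the vector $\bm y$ in \eqref{eq:y} is a function of $O$ and of $L-1$ orthonormal coordinates $\bm w$ of $\bm o'$. Given the messages, $\bm a$, and $O$, the law of $\bm w$ is $\CN(\bm\mu,\sigma^2\bm I)$ with $\|\bm\mu\|\le\|\bm a\|$. Let $G=\CN(\bm0,(n+1)\sigma^2\bm I)$ on $\mathbb C^{L-1}$. We have
\[
\max_{\bm w}\Big(\frac{\|\bm w\|^2}{n+1}-\|\bm w-\bm\mu\|^2\Big)=\frac{\|\bm\mu\|^2}{n}.
\]
So when $\|\bm a\|^2\le An$, the density of $\bm w$ is at most $\kappa=(n+1)^{L-1}e^{A/\sigma^2}$ times that of $G$.

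Given $O$, list every message that the original decoder would output with probability at least $1/(2\kappa)$ if $\bm y$ were formed with $\bm w$ drawn from $G$. The list has at most $2\kappa$ entries. It contains the true message whenever $\|\bm a\|^2\le An$ and the original decoder, supplied with the true $\bm w$, has conditional error probability at most $1/2$. By Proposition~\ref{prop:suff}, the mean of that conditional probability is the error probability of the conventional receiver. Markov's inequality then shows that the list misses the true message with probability $o(1)$.

Now, independently for each $k$, replace the message set $\mathcal M_k$ by a uniformly random subset of size $\lceil|\mathcal M_k|/(n\kappa)\rceil$. Averaged over these subsets, the transmitted messages are still independent and uniform on the original sets. Given the transmitted messages, the lists are independent of the subsets, and any other fixed message is retained with probability at most $1/(n\kappa)$. So a list contains a wrong retained message with probability at most $2/n$.

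Each receiver outputs a retained message from its list, if there is one. The total error probability, averaged over the subsets, is $o(1)$, and some choice of subsets does at least as well. The rate loss is at most $\ln(n\kappa)/n$.

\subsection{Proof of Theorem \ref{thm:inner}}\label{app:inner}

It suffices to treat $L<\infty$, since $D_L\to D_\infty$ and $\mathcal R_\infty$ is closed. Take the codes of Fact~\ref{fact:dpc} for $\bm R$, with limiting covariance $\bm S'\preceq\bm S_I$. Replacing $\bm S_I$ by $\bm S'$ can only increase \eqref{eq:inner}, so assume $\bm S'=\bm S_I$.

Append to every codeword the $M$ columns of $\sqrt n\,(\bm S-\bm S_I)^{1/2}$. The covariance then tends to $\bm S$, and the limiting rates are unchanged. These symbols need not be sent as pulses: a discrete Fourier transform along time, which Definition~\ref{def:rx} allows the receiver to undo, turns them into tones.

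Receiver $k$ stores the $M$ appended samples. It applies the SN receiver to the other $n$ samples, with design power $p_k(\bm S_I)$. If that power is zero, then $R_k=0$ and this step is skipped. By Proposition~\ref{prop:decode}, subcodes of the same limiting rates are decoded reliably. Their codewords still have covariances converging uniformly, so Proposition~\ref{prop:energy} applies. The receiver thus holds at most $M+L-1$ amplitudes, whose energies divided by $n$ converge in probability to constants $q_j$ with
\[
q:=\sum_jq_j=p_k(\bm S)-\sigma_k^2D_L(c_k(\bm S_I)).
\]

It remains to release this energy, and we may assume $q>0$. The value $\bar\phi_k(q)$ is the supremum of $\theta\phi_k(u)+(1-\theta)\phi_k(v)$ over $\theta\in[0,1]$ and $u,v\ge0$ with $\theta u+(1-\theta)v=q$. Fix such a triple.

Give each amplitude with $q_j>0$ its own $\lfloor nq_j/q\rfloor$ rectifier slots. Spread it over them by a unit vector whose squared entries are proportional to $u$ on a fraction $\theta+o(1)$ of the slots and to $v$ on the rest. This operation is lossless, and the two slot powers converge in probability to $u$ and $v$. By continuity and Fatou's lemma, the limiting harvested power is at least $\theta\phi_k(u)+(1-\theta)\phi_k(v)$. Closedness of $\mathcal R_L$ gives \eqref{eq:inner}.

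Finally, a receiver with $R_k=0$ and a linear rectifier can take $\bm F=\bm I$ and harvest $\zeta p_k(\bm S)$.

\subsection{Proof of Theorem \ref{thm:single}}\label{app:single}

For one antenna, necessity is Proposition~\ref{prop:outer}. For sufficiency, choose $\theta\in[0,1]$ with $c_1(\theta\bm S)=R_1$, and apply Theorem~\ref{thm:inner} with $\bm S_I=\theta\bm S$.

For $N$ antennas, neither Proposition~\ref{prop:suff} nor the bound $\sum_l\E\|\bm C_l\bm a\|^2\ge\sigma_1^2I(\bm a;O)$ depends on the dimension of $\bm a$. Necessity follows as in Appendix~\ref{app:outer}, with the log-determinant bound on mutual information in place of Fact~\ref{fact:dpc}.

For sufficiency, choose $\bm S_I=\theta\bm S$ so that the log-determinant equals $R_1$, and transmit as in Appendix~\ref{app:inner} with a Gaussian code of covariance $\bm S_I$. A fixed unitary combination of the antennas diagonalizes $\bm H_1\bm S_I\bm H_1^H$. Run one SN receiver on each stream with eigenvalue $\lambda_i>0$, and send the other streams to the rectifiers. At most $N(L-1)$ coordinates are missing, so Appendix~\ref{app:decode} applies with this exponent in $\kappa$. The absorbed power tends to
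\[
\sigma_1^2\sum_iD_L\big(\ln(1+\lambda_i/\sigma_1^2)\big),
\]
which converges to $\sigma_1^2R_1$ as $L\to\infty$.

\subsection{Proof of Theorem \ref{thm:sum}}\label{app:sum}

Divide the signals of receiver $k$ by $\sigma_k$, so that all noises have unit power. We use the sum capacity theorem \cite{VJG,VT,YC}, which states that Sato's cooperative bound is tight:
\[
C_{\rm sum}=\inf_{\bm N}\ \max_{\bm S\succeq\bm0,\ \tr(\bm S)\le P}\ \ln\frac{\det(\bm N+\bm H\bm S\bm H^H)}{\det\bm N},
\]
where $\bm N\succ\bm0$ ranges over the $K\times K$ matrices with unit diagonal. Since $\bm H$ has rank $K$, the inner maximum tends to infinity as $\det\bm N\to0$. So the infimum is attained, and we fix a minimizer $\bm N$.

Let $\bm S^\star$ be the unique inner maximizer, which is given by water-filling on $\bm N^{-1/2}\bm H$. The water level is at least $P/K$. Since $\bm N\preceq K\bm I$, all $K$ channel gains are at least $\lambda_{\min}(\bm H\bm H^H)/K$. The assumption on $P$ therefore makes every mode active, and
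\[
\bm\Sigma:=\bm N+\bm H\bm S^\star\bm H^H\succ\bm N.
\]

Consider codes and passive receivers with vanishing error probability and sum rate tending to $C_{\rm sum}$. We will show that $\bm S_n\to\bm S^\star$ and
\begin{equation}\label{eq:goal}
I(\bm X;O_k)\ge nc_k(\bm S^\star)-o(n).
\end{equation}
Since $I(\bm X;O_k)=I(\bm a_k;O_k)$, necessity then follows from \eqref{eq:price} and \eqref{eq:jensen}. The convergence of $\bm S_n$, applied to conventional receivers, proves uniqueness and shows that $\bm R\in\mathcal C(\bm S^\star)$. Sufficiency then follows from Theorem~\ref{thm:inner}.

\emph{Step 1: The output is nearly Gaussian.} This step adapts the usual argument for good codes \cite{SV}. Let $\bm Y=\bm H\bm X+\bm Z$, where the columns of $\bm Z$ are independent $\CN(\bm0,\bm N)$ vectors. Generate each $O_k$ from the $k$th row $\bm y_k$ through the kernel of Proposition~\ref{prop:suff}, independently across $k$ given $\bm Y$, and let $O=(O_1,\dots,O_K)$. The law of each pair $(\bm X,O_k)$ is unchanged, so Fano's inequality gives
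\begin{align}
nC_{\rm sum}-o(n)&\le I(\bm X;O)\le I(\bm X;\bm Y)\nonumber\\
&\le n\ln\frac{\det(\bm N+\bm H\bm S_n\bm H^H)}{\det\bm N}.\label{eq:sato}
\end{align}
Every limit point of $\bm S_n$ is thus an inner maximizer, and $\bm S_n\to\bm S^\star$.

Let $\mathbb P$ be the joint law just defined. Let $\mathbb G$ be the law of $(\bm Y,O)$ when $\bm Y$ has independent $\CN(\bm0,\bm\Sigma)$ columns and the kernels are the same. Then
\begin{align*}
\Lambda&:=\E\,\mathtt{KL}(\mathbb P_{\bm Y|\bm X}\|\mathbb G_{\bm Y})\\
&=nC_{\rm sum}+n\,\tr\big(\bm\Sigma^{-1}\bm H(\bm S_n-\bm S^\star)\bm H^H\big)\\
&=nC_{\rm sum}+o(n).
\end{align*}
The chain rule for relative entropy gives
\begin{align*}
\Lambda&=I(\bm X;\bm Y)+\mathtt{KL}(\mathbb P_{\bm Y}\|\mathbb G_{\bm Y}),\\
\Lambda&\ge I(\bm X;O)+\E\,\mathtt{KL}(\mathbb P_{\bm Y|\bm X,O}\|\mathbb G_{\bm Y|O}).
\end{align*}
By \eqref{eq:sato}, both relative entropies on the right are $o(n)$. In particular $\mathtt{KL}(\mathbb P_{\bm y_k}\|\mathbb G_{\bm y_k})=o(n)$, and the first identity, written for row $k$ alone, yields
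\begin{equation}\label{eq:row}
I(\bm X;\bm y_k)=nc_k(\bm S^\star)+o(n).
\end{equation}

\emph{Step 2: Almost every direction is measured.} Stack the rows of $\bm Y$ into a vector $\bm y\in\mathbb C^{nK}$. Let $\bm B$ now be the block diagonal matrix formed from the receivers' matrices $\bm B_k$, so that $\bm0\preceq\bm B\preceq\bm I$.

If $\bm y$ were $\CN(\bm0,\bm I)$, then by \eqref{eq:y} its law given $O$ would be that of $\bm m+\bm B^{1/2}\bm w$. Here $\bm m$ is a function of $O$, and $\bm w$ is standard Gaussian on the range of $\bm B$. Now let $\bm y$ be Gaussian with any mean and with covariance $\bm\Gamma\otimes\bm I_n$. By Bayes' rule, the conditional law is multiplied by the ratio of the two prior densities. So $\bm w$ is conditionally Gaussian, with precision matrix
\[
\bm A_{\bm\Gamma}=\bm I-\bm B+\bm B^{1/2}(\bm\Gamma^{-1}\otimes\bm I_n)\bm B^{1/2}
\]
on the range of $\bm B$. The cases $\bm\Gamma=\bm N$ and $\bm\Gamma=\bm\Sigma$ describe $\mathbb P_{\bm Y|\bm X,O}$ and $\mathbb G_{\bm Y|O}$, respectively.

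Put $\delta=\lambda_{\min}(\bm N^{-1}-\bm\Sigma^{-1})>0$ and $\alpha=\max(1,\|\bm N^{-1}\|)$. Then $\bm A_{\bm N}-\bm A_{\bm\Sigma}\succeq\delta\bm B$ and $\bm A_{\bm N}\preceq\alpha\bm I$. The eigenvalues $\mu_i$ of $\bm A_{\bm N}^{-1/2}\bm A_{\bm\Sigma}\bm A_{\bm N}^{-1/2}$ lie in $(0,1]$. Dropping the nonnegative contribution of the means, we obtain
\begin{align*}
\mathtt{KL}(\mathbb P_{\bm Y|\bm X,O}\|\mathbb G_{\bm Y|O})&\ge\sum_i(\mu_i-1-\ln\mu_i)\\
&\ge\frac12\sum_i(1-\mu_i)^2\\
&\ge\frac{\|\bm A_{\bm N}-\bm A_{\bm\Sigma}\|_F^2}{2\alpha^2}\ge\frac{\delta^2\,\tr(\bm B^2)}{2\alpha^2}.
\end{align*}
By Step 1, $\E\,\tr(\bm B^2)=o(n)$. The Cauchy--Schwarz inequality then gives $\E\,\tr(\bm B_k)=o(n)$.

\emph{Step 3: The unmeasured part carries little information.} Given $O_k$, the vector $\bm y_k$ is a function of the virtual measurement $\bm B_k^{1/2}\bm a_k+\bm z'$. Let $\beta_i$ be the eigenvalues of $\bm B_k$, and let $v_i$ be the second moments, given $O_k$, of the coordinates of $\bm a_k$ in an eigenbasis. The Gaussian capacity bound, the inequality $\ln(1+x)\le\sqrt x$, and the Cauchy--Schwarz inequality give
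\begin{align*}
I(\bm X;\bm y_k\mid O_k)&\le\E\sum_i\ln(1+\beta_iv_i)\\
&\le\sqrt{\E\,\tr(\bm B_k)\cdot\E\|\bm a_k\|^2}=o(n).
\end{align*}
Since $\bm X\to\bm y_k\to O_k$ is a Markov chain, $I(\bm X;O_k)=I(\bm X;\bm y_k)-I(\bm X;\bm y_k\mid O_k)$. Together with \eqref{eq:row}, this establishes \eqref{eq:goal} and hence the theorem.

\end{document}
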